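\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{natbib}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=blue,urlcolor=black}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{intuition}{Intuition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\epsilon}
\renewcommand{\t}{\theta}
\newcommand{\lmin}{\underline{\lambda}}

\title{Selection of Narratives without Resolution of Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A Bayesian agent may find that a whole set of parameters fits her data best. \citet{jin} shows that her belief then concentrates, almost surely and at a polynomial rate, on those with the smallest \textit{local learning coefficient}, and that no smaller closed set attracts it at such a rate. That proof rests on resolution of singularities, Watanabe's standard form of the likelihood, and a law of the iterated logarithm in a Banach space. We give a short proof that uses none of them. The geometry reduces to a one-page induction on dimension, based on Weierstrass preparation and the Tarski-Seidenberg theorem. With finitely many outcomes, the probability reduces to the Cauchy-Schwarz inequality and the scalar law of the iterated logarithm. We also cover general outcome spaces and priors that vanish analytically, and we make the rate explicit.
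\end{abstract}

\section{Introduction}

\subsection{Motivation and Overview}

Consider an agent who updates a prior over a continuum of parameters, many of which fit her data equally well. Berk's theorem confines her long-run belief to the best-fitting set. The main theorem of \citet[Theorem 1]{jin} says where in that set the belief goes. Near each best-fitting parameter, the prior mass of the parameters that fit to within $\e$ shrinks roughly like $\e^\lambda$, and the posterior settles where the exponent $\lambda$, the local learning coefficient, is smallest. This theorem underlies that paper's selection of narratives and its solution concept, singular equilibrium.

The proof in \citet[Sections S.1--S.4]{jin} follows \citet{watanabe}. It simultaneously resolves the singularities of the Kullback-Leibler divergence, the prior, and the boundary of the parameter space, so that all become monomials in finitely many charts. It evaluates the monomial integrals and matches their exponents with the local learning coefficient. It then factors the log-likelihood ratio in each chart, and controls the random factor by limit theorems in a space of continuous functions.

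We reprove the theorem, as Theorem \ref{main}, from two estimates. The first, Lemma \ref{volume}, says that $\log(\text{volume})/\log\e$ converges for any bounded family of sets that is described by analytic inequalities and indexed by $\e$. This is the real difficulty, and we prove it directly. We cut each set into one-dimensional fibers and sort the fibers by length. The base points of the long fibers form a family of the same kind in one dimension fewer, so induction applies. The second estimate, Lemma \ref{sandwich}, says that the negative log-likelihood ratio lies between one half and three halves of its mean, up to an error $o(\log t)$. Errors of this size do not affect a power of $t$, and the theorem follows by compactness.

We use no result of \citet{jin}, and we quote no result on volumes or on posteriors. For completeness, Theorem \ref{endo} derives the principal consequence, that every limit action is a singular equilibrium \citep[Theorem 3]{jin}. The Supplemental Appendix extends Lemma \ref{sandwich}, and with it both theorems, to general outcome spaces.

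\subsection{Related Literature}

\paragraph{Learning and misspecified learning.}
The statements of Theorems \ref{main} and \ref{endo} are due to \citet{jin}, apart from the explicit rate. They refine \citet{berk} and \citet{fls}, the latter of which builds on the equilibrium concept of \citet{bne}. Bounding the marginal likelihood through the prior mass of a Kullback-Leibler neighborhood is standard \citep{ggv}, and self-normalized bounds on likelihood ratios appear in \citet{gassiat}.

\paragraph{Singular learning theory.}
The learning coefficient, its reading as a volume exponent, and the renormalizability condition come from \citet{watanabe,renorm}, and the local coefficient from \citet{lau}. \citet{elliott} obtain asymptotics in probability for the evidence of a region, again by resolution. Closest to our Lemma \ref{sandwich}, \citet{wangyang} replace empirical risk by a multiple of population risk before any change of coordinates. They assume exponential moments, bound the average risk under the posterior, and rely on the resolution-based expansion of the remaining integral. The ideal in our Supplemental Appendix is a variant of those in \citet{lin} and \citet{fy}, and Lemma \ref{dominate} is a weak form of Cartan's theorem on division with bounds \citep[Chapter 6]{hormander}.

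\paragraph{Volumes of analytic sets.}
The statement of Lemma \ref{volume} is not new. Full expansions of sublevel volumes follow from \citet{hironaka}, or from the elementary resolution algorithm of \citet{greenblatt}. \citet{lr} and \citet{clr} describe the volumes of subanalytic families by means of a preparation theorem for subanalytic functions. Each of these routes first puts the functions into a monomial normal form. Combining Weierstrass preparation with Tarski-Seidenberg elimination is an idea of \citet{loj}; see also \citet{bm} and \citet{dvdd}. What we add is that, if only the exponent is wanted, this combination and a pigeonhole argument on fiber lengths suffice. We have not found this argument in the literature.

\section{Model}

\subsection{Exogenous Learning}

Outcomes $y_1,y_2,\ldots$ are drawn independently from a distribution $P_*$ on a set $Y$, and $\E$ denotes expectation under $P_*$. The agent has a parameter space $\Theta\subseteq\R^d$, subjective distributions $Q_\t$, and a prior $\mu_0$. Her posterior after $t$ observations is $\mu_t$. We take $Y$ finite until the Supplemental Appendix. Open and closed subsets of $\Theta$, and the open balls $B(p,r)$, are understood relative to $\Theta$.

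\begin{assumption}\label{a1}
There is an open set $O\subseteq\R^d$ for which the following hold.
\begin{enumerate}[(i)]
\item (Support): Every $Q_\t$, $\t\in\Theta$, has the same support as $P_*$.
\item (Parameter space): $\Theta=\{\t\in O:q_1(\t)\geq0,\ldots,q_k(\t)\geq0\}$ is compact and convex, and the $q_i$ are real analytic on $O$.
\item (Prior): $\mu_0$ has density $\phi\psi$ on $\Theta$, where $\phi$ is bounded above and away from zero on $\Theta$, and $\psi\geq0$ is real analytic on $O$.
\end{enumerate}
\end{assumption}

\subsection{Kullback-Leibler Divergence}

Let $\t_0$ minimize $D_{KL}(P_*\|Q_\t)$ over $\Theta$, and put
\[
f(y,\t):=\log\frac{Q_{\t_0}(y)}{Q_\t(y)},\qquad K(\t):=\E f(y,\t),\qquad K_t(\t):=\frac1t\sum_{s\leq t}f(y_s,\t).
\]
Then $K\geq0$ on $\Theta$, and the best-fitting set is $\Theta^*:=\{\t\in\Theta:K(\t)=0\}$. Bayes' rule reads
\[
\mu_t(G)=\frac{Z_t(G)}{Z_t(\Theta)},\qquad Z_t(G):=\int_Ge^{-tK_t}\,d\mu_0.
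\]

\begin{assumption}\label{a2}
The log-likelihood ratio has two properties.
\begin{enumerate}[(i)]
\item (Analyticity): $\t\mapsto f(\cdot,\t)$ extends to an analytic map from $O$ to $L^2(P_*)$. That is, near each point it is a power series that converges absolutely in $L^2(P_*)$.
\item (Renormalizability): For some $c>0$, $K(\t)\geq c\,\E f(y,\t)^2$ on a neighborhood of $\Theta^*$ in $\Theta$.
\end{enumerate}
\end{assumption}

By (i), $K$ is analytic on $O$ and $\E f^2$ is bounded on $\Theta$. Outside the neighborhood in (ii), $K$ is bounded away from zero. Hence there is a constant $C_0$ with
\begin{equation}\label{bernstein}
\E f(y,\t)^2\leq C_0K(\t)\quad\text{for all }\t\in\Theta.
\end{equation}

\begin{remark}
Assumptions 1 and 2 of \citet{jin} imply ours with $\psi\equiv1$, after taking the real part of the complex extension assumed there. The more general conditions of Definition S.1 in that paper also imply ours. The model may be misspecified.
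\end{remark}

\section{Exogenous Convergence}

\subsection{Local Learning Coefficient}

\begin{defn}[Local learning coefficient]\label{llc}
For $p\in\Theta$ and $r,\e>0$, let $V_p(r,\e):=\mu_0(B(p,r)\cap\{K\leq\e\})$. With the convention $\log0=-\infty$, set
\[
\lambda_r(p):=\liminf_{\e\downarrow0}\frac{\log V_p(r,\e)}{\log\e},\qquad\lambda(p):=\lim_{r\downarrow0}\lambda_r(p).
\]
We call $\lambda(p)$ the \textbf{local learning coefficient} of $p$. Let $\lmin:=\inf_\Theta\lambda$. The \textbf{concentration set} is $\Theta^{**}:=\{p\in\Theta:\lambda(p)=\lmin\}$.
\end{defn}

The limit in $r$ exists because $\lambda_r(p)$ is nonincreasing in $r$. Off $\Theta^*$ we have $\lambda=\infty$, and Lemma \ref{props} shows that $\lmin$ is finite and attained, so $\Theta^{**}\subseteq\Theta^*$. When $\psi\equiv1$, replacing $\mu_0$ by Lebesgue measure does not change $\lambda$. Definition \ref{llc} therefore agrees with the definitions in both the main text and the supplement of \citet{jin}.

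\subsection{Concentration of the Posterior}

\begin{theorem}[Exogenous convergence]\label{main}
Let Assumptions \ref{a1} and \ref{a2} hold.
\begin{enumerate}[(i)]
\item For every open $U\supseteq\Theta^{**}$, the gap $\Delta(U):=\inf_{\Theta\setminus U}\lambda-\lmin$ is positive, possibly infinite. Almost surely, for every such $U$ and every $\e\in(0,\Delta(U))$, we have $\mu_t(\Theta\setminus U)\leq t^{-\e}$ for all large $t$. In particular, $\mu_t(U)\to1$.
\item Let $F\subseteq\Theta$ be closed. Suppose that each open $U\supseteq F$ admits an $\e>0$ such that, almost surely, $\mu_t(\Theta\setminus U)\leq t^{-\e}$ for all large $t$. Then $F\supseteq\Theta^{**}$.
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix \ref{app:main}.
\end{proof}

The proof rests on two lemmas. A subset of a Euclidean space is \textit{semianalytic} if every point of the space has a neighborhood on which membership in the set is determined by the signs ($+$, $0$, or $-$) of finitely many analytic functions. For $E\subseteq\R^n\times\R$, let $E_\e:=\{x:(x,\e)\in E\}$, and write $|E_\e|$ for its Lebesgue measure, giving $\R^0$ measure one. A bounded function $v\geq0$ has an \textit{order} if $\log v(\e)/\log\e$ has a limit in $[0,\infty]$ as $\e\downarrow0$, and the limit is its order.

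\begin{lemma}[Volume]\label{volume}
If $E\subseteq\R^n\times\R$ is bounded and semianalytic, then $\e\mapsto|E_\e|$ has an order.
\end{lemma}
\begin{proof}
See Appendix \ref{app:volume}.
\end{proof}

\begin{lemma}[Likelihood]\label{sandwich}
Almost surely, there is a sequence $D_t=o(\log t)$ such that, for all $t$ and Lebesgue-almost every $\t\in\Theta$,
\[
\tfrac12tK(\t)-D_t\leq tK_t(\t)\leq\tfrac32tK(\t)+D_t.
\]
\end{lemma}
\begin{proof}
See Appendix \ref{app:sandwich} for finite $Y$, and the Supplemental Appendix for general $Y$.
\end{proof}

\begin{intuition}
By Lemma \ref{sandwich}, the evidence $Z_t$ of a ball is about the prior mass of its part on which $K\leq1/t$. The $\liminf$ in Definition \ref{llc} bounds this mass from above at every large date, but from below only along a sequence of dates. The denominator in Bayes' rule needs a lower bound at every large date. Lemma \ref{volume} supplies it by turning the $\liminf$ into a limit, and this is all that the theorem needed from resolution of singularities.
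\end{intuition}

\begin{example}[Sorting fibers]
Let $E_\e=\{(q,c)\in[0,1]^2:q^2c^2\leq\e\}$. The fiber over $q$ has length $\min\{1,\e^{1/2}/q\}$. For $0<\gamma\leq1/2$, this exceeds $\e^\gamma$ exactly when $q<\e^{1/2-\gamma}$. Each such $\gamma$ accounts for an area $\e^\gamma\e^{1/2-\gamma}=\e^{1/2}$, and larger values of $\gamma$ account for less. The proof of Lemma \ref{volume} uses a finite grid of values of $\gamma$ and finds the order $1/2$. It discards the logarithm in the exact area $\e^{1/2}(1+\frac12\log\frac1\e)$.
\end{example}

\section{Endogenous Convergence}

Now let the agent choose an action $a_t$ from a finite set $A$ in each period. Action $a$ has its own distributions $P^a_*$ and $Q^a_\t$, which satisfy Assumptions \ref{a1} and \ref{a2} with a common $\Theta$ and $\mu_0$, and its own concentration set $\Theta^{**}(a)$. Given a utility $u$, let $\bar u(a,\t):=\sum_yu(a,y)Q^a_\t(y)$ and $\bar u(a,\mu):=\int\bar u(a,\t)\,d\mu(\t)$. A policy is \textit{optimal} if, after every history, its continuation maximizes expected utility under the current posterior, discounted by $\beta\in[0,1)$.

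\begin{defn}[Limit action and singular equilibrium]
An action $a$ is a \textbf{limit action} if, under some optimal policy, there is positive probability that $a_t=a$ for all large $t$. It is a \textbf{singular equilibrium} if it maximizes $\bar u(\cdot,\mu)$ for some belief $\mu$ supported on $\Theta^{**}(a)$.
\end{defn}

\begin{theorem}[Endogenous convergence]\label{endo}
Every limit action is a singular equilibrium.
\end{theorem}
\begin{proof}
See Appendix \ref{app:endo}.
\end{proof}

The argument follows \citet{jin}: playing $a$ forever concentrates the belief on $\Theta^{**}(a)$, where $a$ is uninformative. One inequality replaces the construction of a weakly continuous solution of the Bellman equation.

\section{Concluding Remarks}

Equations \eqref{upper} and \eqref{mass} below give somewhat more than Theorem \ref{main}. Almost surely, the posterior satisfies a large deviation principle at speed $\log t$ with rate function $\lambda-\lmin$.

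The method sees only powers of $t$. It does not recover the logarithmic factors that \citet[Section S.8]{jin} uses to break ties, and as written it does not show that $\lambda$ takes finitely many values, which the narrative decomposition there requires. Neither enters Theorem \ref{main} or Theorem \ref{endo}.

\appendix
\section{Proofs}
\renewcommand{\thelemma}{A.\arabic{lemma}}
\renewcommand{\theHlemma}{app.\arabic{lemma}}
\setcounter{lemma}{0}

We use three classical results.
\begin{itemize}
\item \textit{Weierstrass preparation} \citep[Chapter 6]{kp}. Let $g(w,z)$ be real analytic near $0\in\R^n\times\R$, with $g(0,\cdot)$ not identically zero near $0$. Then, near $0$, $g$ is the product of a nonvanishing analytic function and a monic polynomial in $z$, possibly of degree zero, whose coefficients are analytic in $w$.
\item \textit{Tarski-Seidenberg} \citep[Section 2.2]{bcr}. A condition built from finitely many real polynomial equations and inequalities, using Boolean operations and quantifiers over $\R$, is equivalent to such a condition without quantifiers.
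\item \textit{Law of the iterated logarithm} \citep{hw}. The partial sums of i.i.d.\ real random variables with mean zero and finite variance are almost surely $O(\sqrt{t\log\log t})$.
\end{itemize}

\subsection{Proof of Lemma \ref{volume}}\label{app:volume}

If finitely many functions have orders, then so does every function within constant factors of their maximum, and its order is the least of theirs. We induct on $n$. For $n=0$, an analytic function of one variable has constant sign on some interval $(0,\delta)$. So $|E_\e|$ is constantly $0$ or constantly $1$ for small $\e$, and its order is $\infty$ or $0$.

Let $n\geq1$. It suffices to find, around each $p\in\R^n$, an open set $B$ such that $v(\e):=|E_\e\cap B|$ has an order. Indeed, finitely many such sets cover the bounded set $\bigcup_\e E_\e$, and $|E_\e|$ lies between the maximum and the sum of the corresponding functions $v$. Translate $p$ to $0$.

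\paragraph{Step 1: Make the fibers algebraic.}
Near $(0,0)$, membership in $E$ is determined by the signs of analytic functions $g_1,\ldots,g_k$, and we may drop those that vanish identically. Divide each $g_i$ by the largest power of $\e$ that divides it. This changes no sign on $\{\e>0\}$, and now each $g_i(\cdot,0)$ is a nonzero power series. Choose a direction along which the lowest-degree homogeneous part of $\prod_ig_i(\cdot,0)$ is nonzero, rotate $\R^n$ to make it the last axis, and write $x=(x',z)$. The rotation preserves volume.

No $g_i(0,z,0)$ vanishes identically, so Weierstrass preparation makes $g_i$ a nonvanishing function times a monic polynomial $P_i$ in $z$, with coefficients analytic in $(x',\e)$. Choose $r\in(0,1/2)$ so that all of this holds on a connected neighborhood of $[-r,r]^{n+1}$, and let $B:=(-r,r)^n$. For $x'\in(-r,r)^{n-1}$ and $\e\in(0,r)$, membership in the fiber
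\[
J(x',\e):=\{z\in(-r,r):(x',z,\e)\in E\}
\]
is determined by the signs of the $P_i$. Their roots cut $(-r,r)$ into at most $m:=1+\sum_i\deg P_i$ open intervals, each contained in $J$ or disjoint from it. Let $L(x',\e)$ be the supremum of the lengths of intervals contained in $J$, or $0$ if there are none. Then
\[
L\leq|J|\leq mL,\qquad L<1.
\]

\paragraph{Step 2: Sort the fibers by length.}
Fix an integer $N\geq1$. For $j=1,\ldots,N^2$, let
\[
E^j:=\{(x',\e)\in(-r,r)^{n-1}\times(0,r):L(x',\e)>\e^{j/N}\}.
\]
The inequality $L>\e^{j/N}$ says that there exist $a<b$ with $(b-a)^N>\e^j$ such that every $z\in(a,b)$ lies in $J$. Regard $\e$ and the coefficients of the $P_i$ as free variables. By Tarski-Seidenberg, the condition is determined by the signs of finitely many polynomials in them. The coefficients are analytic near $[-r,r]^n$, so $E^j$ is a bounded semianalytic subset of $\R^{n-1}\times\R$. By induction, each $|E^j_\e|$ has an order. Hence
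\[
w(\e):=\max_{1\leq j\leq N^2}\e^{j/N}|E^j_\e|
\]
has an order, which we call $e_N$.

\paragraph{Step 3: Integrate.}
By Fubini's theorem, $v(\e)=\int|J(x',\e)|\,dx'$, over a cube of measure at most one. For each $x'$, either $L\leq\e^N$, or $\e^{j/N}<L\leq\e^{(j-1)/N}$ for some $j\in\{1,\ldots,N^2\}$, in which case $x'\in E^j_\e$. Therefore
\[
w(\e)\leq v(\e)\leq m\left(\e^N+N^2\e^{-1/N}w(\e)\right).
\]
Let $\underline e$ and $\overline e$ be the lower and upper limits of $\log v(\e)/\log\e$. The first inequality gives $\overline e\leq e_N$, and the second gives $\underline e\geq\min\{N,e_N-1/N\}$. So $\underline e\geq\min\{N,\overline e-1/N\}$ for every $N$, and $\underline e=\overline e$. \qed

\subsection{Proof of Lemma \ref{sandwich}}\label{app:sandwich}

Discard the outcomes of probability zero. Let $n_t(y)$ count the occurrences of $y$ up to date $t$, and let
\[
\chi_t:=\sum_y\frac{(n_t(y)-tP_*(y))^2}{tP_*(y)}.
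\]
By the Cauchy-Schwarz inequality and \eqref{bernstein}, for every $\t\in\Theta$,
\[
t|K_t(\t)-K(\t)|=\Big|\sum_y(n_t(y)-tP_*(y))f(y,\t)\Big|\leq\sqrt{C_0\chi_t\cdot tK(\t)}\leq\tfrac12tK(\t)+\tfrac12C_0\chi_t.
\]
The law of the iterated logarithm gives $\chi_t=O(\log\log t)$ almost surely. Take $D_t:=C_0\chi_t/2$. \qed

\subsection{Proof of Theorem \ref{main}}\label{app:main}

\begin{lemma}\label{props}
(a) The $\liminf$ defining $\lambda_r(p)$ is a limit. (b) $\lambda$ is lower semicontinuous on $\Theta$, so it attains its infimum on every nonempty closed set. (c) $\lmin<\infty$.
\end{lemma}
\begin{proof}
For (a), apply Lemma \ref{volume} to the bounded semianalytic set
\[
E:=\{(\t,s,\e):\t\in B(p,r),\ 0<s<\psi(\t),\ K(\t)\leq\e<1\}.
\]
For $\e<1$, $|E_\e|$ is the integral of $\psi$ over $B(p,r)\cap\{K\leq\e\}$, which is within constant factors of $V_p(r,\e)$.

For (b), if $p'\in B(p,r)$, then small balls around $p'$ lie in $B(p,r)$, so $\lambda(p')\geq\lambda_r(p)$. Thus $\liminf_{p'\to p}\lambda(p')\geq\sup_r\lambda_r(p)=\lambda(p)$.

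For (c), let $\Theta_s:=\t_0+s(\Theta-\t_0)$ for $s\in(0,1]$. By convexity $\Theta_s\subseteq\Theta$, and $K\leq Cs$ on $\Theta_s$ because $K$ is Lipschitz on $\Theta$. Moreover, $\mu_0(\Theta_s)\geq cs^dh(s)$, where $h(s):=\int_\Theta\psi(\t_0+s(\t-\t_0))\,d\t$. The function $h$ is nonnegative and analytic on $[0,1]$ with $h(1)>0$, so $h(s)\geq c's^\kappa$ for some integer $\kappa\geq0$ and all small $s$. For each $r$, it follows that $V_{\t_0}(r,Cs)\geq cc's^{d+\kappa}$ for small $s$. Hence $\lambda(\t_0)\leq d+\kappa$.
\end{proof}

Fix a sample path on which Lemma \ref{sandwich} holds, and let $\e_t:=(\log t)^2/t$. For any ball, integrate over $\{K\leq1/t\}$ for a lower bound, and split at $K=\e_t$ for an upper bound:
\[
e^{-3/2-D_t}V_p(r,1/t)\leq Z_t(B(p,r))\leq e^{D_t}\left(V_p(r,\e_t)+e^{-(\log t)^2/2}\right).
\]
Here $D_t=o(\log t)$, $\log\e_t\sim-\log t$, and the last term decays faster than every power of $t$. So Lemma \ref{props}(a) gives
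\begin{equation}\label{ball}
\frac{\log Z_t(B(p,r))}{\log t}\to-\lambda_r(p)\qquad\text{for all }p\in\Theta\text{ and }r>0.
\end{equation}

Let $G\subseteq\Theta$ be closed and let $\ell<\inf_G\lambda$. Each $p\in G$ is the center of a ball with $\lambda_r(p)>\ell$, and finitely many of these balls cover $G$. By \eqref{ball}, $Z_t(G)\leq t^{-\ell}$ for all large $t$. Taking $G=\Theta$ gives $Z_t(\Theta)\leq t^{-\lmin+o(1)}$. The reverse bound is \eqref{ball} at a point $p\in\Theta^{**}$, where $\lambda_r(p)\leq\lmin$. Dividing by $Z_t(\Theta)=t^{-\lmin+o(1)}$, we obtain
\begin{align}
\limsup_{t\to\infty}\frac{\log\mu_t(G)}{\log t}&\leq\lmin-\inf_G\lambda&&\text{for every closed }G,\label{upper}\\
\lim_{t\to\infty}\frac{\log\mu_t(B(p,r))}{\log t}&=\lmin-\lambda_r(p)\geq\lmin-\lambda(p)&&\text{for every }p\text{ and }r.\label{mass}
\end{align}

For (i), the closed set $G:=\Theta\setminus U$ misses $\Theta^{**}$, so $\Delta(U)>0$ by Lemma \ref{props}(b). The claim is then \eqref{upper}. For (ii), suppose $p\in\Theta^{**}\setminus F$. For small $r$, the open set $U:=\{\t\in\Theta:\|\t-p\|>r\}$ contains $F$. By \eqref{mass}, almost surely $\mu_t(\Theta\setminus U)\geq\mu_t(B(p,r))\geq t^{-o(1)}$, which contradicts the hypothesis on $F$. \qed

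\subsection{Proof of Theorem \ref{endo}}\label{app:endo}

Let $a$ be a limit action. Draw independent outcomes $z^b_t\sim P^b_*$ for all $b\in A$ and $t\geq1$, and let the agent observe $y_t:=z^{a_t}_t$. Let $\hat\mu_t$ be the exogenous posterior after $z^a_1,\ldots,z^a_t$. Fix a path on which Theorem \ref{main}(i) holds for $\hat\mu_t$ and $a_t=a$ for all $t>T$. For $t\geq T$, the agent's posterior $\mu_t$ is proportional to $\hat\mu_t$ times
\[
\prod_{s\leq T}Q^{a_s}_\t(y_s)/Q^a_\t(z^a_s).
\]
This factor does not depend on $t$ and is bounded above and away from zero on $\Theta$. Hence $\mu_t(U)\to1$ for every open $U\supseteq\Theta^{**}(a)$. Since $\Theta^{**}(a)$ is closed and $\Theta$ is compact, a subsequence of $\mu_t$ converges weakly to a belief $\mu$ supported on $\Theta^{**}(a)$.

Let $v(\sigma,\t)$ be the value of policy $\sigma$ under parameter $\t$, normalized by $1-\beta$, so that $|v|\leq R:=\max_{b,\t}|\bar u(b,\t)|$. Let $W_t:=\sup_\sigma\int v(\sigma,\t)\,d\mu_t(\t)$. For $t\geq T$, the supremum is attained by a policy that plays $a$ and then follows some $\sigma_y$ after outcome $y$. Let $\t_0$ be the best-fitting parameter chosen for $a$, and put $\delta(\t):=\|Q^a_\t-Q^a_{\t_0}\|_1$. Replacing $Q^a_\t$ by $Q^a_{\t_0}$ in the continuation value gives
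\begin{align*}
W_t&=(1-\beta)\bar u(a,\mu_t)+\beta\int\sum_yQ^a_\t(y)v(\sigma_y,\t)\,d\mu_t(\t)\\
&\leq(1-\beta)\bar u(a,\mu_t)+\beta W_t+\beta R\int\delta\,d\mu_t.
\end{align*}
Playing any action $b$ forever shows that $W_t\geq\bar u(b,\mu_t)$, so
\[
\bar u(b,\mu_t)\leq\bar u(a,\mu_t)+\frac{\beta R}{1-\beta}\int\delta\,d\mu_t.
\]
The function $\delta$ is continuous, and it vanishes on $\Theta^{**}(a)$ by \eqref{bernstein}. Passing to the limit along the subsequence gives $\bar u(b,\mu)\leq\bar u(a,\mu)$. \qed

\begin{thebibliography}{99}
\small

\bibitem[Atiyah and Macdonald(1969)]{am}
Atiyah, M. F., and I. G. Macdonald. 1969. \textit{Introduction to Commutative Algebra}. Addison-Wesley.

\bibitem[Berk(1966)]{berk}
Berk, R. H. 1966. ``Limiting Behavior of Posterior Distributions when the Model is Incorrect.'' \textit{Annals of Mathematical Statistics} 37: 51--58.

\bibitem[Bierstone and Milman(1988)]{bm}
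Bierstone, E., and P. D. Milman. 1988. ``Semianalytic and Subanalytic Sets.'' \textit{Publications Math\'ematiques de l'IH\'ES} 67: 5--42.

\bibitem[Bochnak et~al.(1998)]{bcr}
Bochnak, J., M. Coste, and M.-F. Roy. 1998. \textit{Real Algebraic Geometry}. Springer.

\bibitem[Comte et~al.(2000)]{clr}
Comte, G., J.-M. Lion, and J.-P. Rolin. 2000. ``Nature log-analytique du volume des sous-analytiques.'' \textit{Illinois Journal of Mathematics} 44: 884--888.

\bibitem[Denef and van den Dries(1988)]{dvdd}
Denef, J., and L. van den Dries. 1988. ``$p$-adic and Real Subanalytic Sets.'' \textit{Annals of Mathematics} 128: 79--138.

\bibitem[Elliott et~al.(2026)]{elliott}
Elliott, C., E. Urdshals, D. Quarel, M. Farrugia-Roberts, and D. Murfet. 2026. ``Stagewise Reinforcement Learning and the Geometry of the Regret Landscape.'' arXiv:2601.07524.

\bibitem[Esponda and Pouzo(2016)]{bne}
Esponda, I., and D. Pouzo. 2016. ``Berk-Nash Equilibrium: A Framework for Modeling Agents with Misspecified Models.'' \textit{Econometrica} 84: 1093--1130.

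\bibitem[Fran\c{c}oise and Yomdin(1997)]{fy}
Fran\c{c}oise, J.-P., and Y. Yomdin. 1997. ``Bernstein Inequalities and Applications to Analytic Geometry and Differential Equations.'' \textit{Journal of Functional Analysis} 146: 185--205.

\bibitem[Fudenberg et~al.(2021)]{fls}
Fudenberg, D., G. Lanzani, and P. Strack. 2021. ``Limit Points of Endogenous Misspecified Learning.'' \textit{Econometrica} 89: 1065--1098.

\bibitem[Gassiat(2002)]{gassiat}
Gassiat, E. 2002. ``Likelihood Ratio Inequalities with Applications to Various Mixtures.'' \textit{Annales de l'Institut Henri Poincar\'e, Probabilit\'es et Statistiques} 38: 897--906.

\bibitem[Ghosal et~al.(2000)]{ggv}
Ghosal, S., J. K. Ghosh, and A. W. van der Vaart. 2000. ``Convergence Rates of Posterior Distributions.'' \textit{Annals of Statistics} 28: 500--531.

\bibitem[Greenblatt(2007)]{greenblatt}
Greenblatt, M. 2007. ``Resolution of Singularities, Asymptotic Expansions of Oscillatory Integrals, and Related Phenomena.'' arXiv:0709.2496.

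\bibitem[Hartman and Wintner(1941)]{hw}
Hartman, P., and A. Wintner. 1941. ``On the Law of the Iterated Logarithm.'' \textit{American Journal of Mathematics} 63: 169--176.

\bibitem[Hironaka(1964)]{hironaka}
Hironaka, H. 1964. ``Resolution of Singularities of an Algebraic Variety over a Field of Characteristic Zero, I and II.'' \textit{Annals of Mathematics} 79: 109--326.

\bibitem[H\"ormander(1990)]{hormander}
H\"ormander, L. 1990. \textit{An Introduction to Complex Analysis in Several Variables}. 3rd ed. North-Holland.

\bibitem[Jin(2026)]{jin}
Jin, D. J. 2026. ``Singular Equilibrium and Selection of Narratives.'' arXiv:2610.11615.

\bibitem[Krantz and Parks(2002)]{kp}
Krantz, S. G., and H. R. Parks. 2002. \textit{A Primer of Real Analytic Functions}. 2nd ed. Birkh\"auser.

\bibitem[Lau et~al.(2025)]{lau}
Lau, E., Z. Furman, G. Wang, D. Murfet, and S. Wei. 2025. ``The Local Learning Coefficient: A Singularity-Aware Complexity Measure.'' \textit{Proceedings of AISTATS}.

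\bibitem[Ledoux and Talagrand(1991)]{lt}
Ledoux, M., and M. Talagrand. 1991. \textit{Probability in Banach Spaces}. Springer.

\bibitem[Lin(2017)]{lin}
Lin, S. 2017. ``Ideal-Theoretic Strategies for Asymptotic Approximation of Marginal Likelihood Integrals.'' \textit{Journal of Algebraic Statistics} 8. arXiv:1003.5338.

\bibitem[Lion and Rolin(1998)]{lr}
Lion, J.-M., and J.-P. Rolin. 1998. ``Int\'egration des fonctions sous-analytiques et volumes des sous-ensembles sous-analytiques.'' \textit{Annales de l'Institut Fourier} 48: 755--767.

\bibitem[{\L}ojasiewicz(1965)]{loj}
{\L}ojasiewicz, S. 1965. \textit{Ensembles semi-analytiques}. Lecture notes, IH\'ES.

\bibitem[Ruiz(1993)]{ruiz}
Ruiz, J. M. 1993. \textit{The Basic Theory of Power Series}. Vieweg.

\bibitem[Wang and Yang(2026)]{wangyang}
Wang, C., and Y. Yang. 2026. ``PAC-Bayes Bounds for Gibbs Posteriors via Singular Learning Theory.'' arXiv:2604.17219.

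\bibitem[Watanabe(2009)]{watanabe}
Watanabe, S. 2009. \textit{Algebraic Geometry and Statistical Learning Theory}. Cambridge University Press.

\bibitem[Watanabe(2010)]{renorm}
Watanabe, S. 2010. ``Asymptotic Learning Curve and Renormalizable Condition in Statistical Learning Theory.'' \textit{Journal of Physics: Conference Series} 233: 012014.

\end{thebibliography}

\clearpage
\setcounter{section}{0}
\renewcommand{\thesection}{S.\arabic{section}}
\renewcommand{\theHsection}{supp.\arabic{section}}
\renewcommand{\thelemma}{S.\arabic{lemma}}
\renewcommand{\theHlemma}{supp.\arabic{lemma}}
\setcounter{lemma}{0}

\begin{center}
{\Large Supplemental Appendix}
\end{center}

\section{General Outcome Spaces}

Let $Y$ be a standard Borel space, and let $P_*$ and $Q_\t$ be densities with respect to a $\sigma$-finite measure, with $Q_\t(y)$ jointly measurable. Supports agree up to null sets, the minimal divergence is finite and attained, and Assumptions \ref{a1} and \ref{a2} are otherwise unchanged. The proof of Theorem \ref{main} used finiteness of $Y$ only in Lemma \ref{sandwich}, which we now prove in this setting.

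We need one more textbook fact. The ring of germs of real analytic functions at $0\in\R^d$ is a Noetherian local ring \citep{ruiz}. Hence, by Krull's intersection theorem \citep[Chapter 10]{am}, each of its ideals satisfies $I=\bigcap_k(I+\mathfrak m^k)$, where $\mathfrak m^k$ consists of the germs with no Taylor terms of degree below $k$.

Fix $p\in\Theta$. By analyticity, there is $\rho>0$ such that $f(\cdot,p+\rho z)=\sum_\alpha b_\alpha z^\alpha$ in $L^2(P_*)$ for $z\in(-1,1)^d$, with $\sum_\alpha\|b_\alpha\|_{L^2}<\infty$. The coefficient vector $X(y):=(b_\alpha(y))_\alpha$ is a random element of $\ell^2$ with $\E\|X\|^2<\infty$. For $x\in\ell^2$, let $\Phi_x(z):=\sum_\alpha x_\alpha z^\alpha$. This is analytic in $z\in(-1,1)^d$, and for fixed $z$ it is a continuous linear functional of $x$. For each $z$, we have $\Phi_{X(y)}(z)=f(y,p+\rho z)$ for almost every $y$. Write $\tau(z):=(\E\,\Phi_X(z)^2)^{1/2}$.

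The first lemma replaces the Cauchy-Schwarz step of Appendix \ref{app:sandwich}.

\begin{lemma}\label{dominate}
There are a closed subspace $H\subseteq\ell^2$ and constants $C,\delta>0$ such that $X\in H$ almost surely and
\[
|\Phi_x(z)|\leq C\|x\|\,\tau(z)\quad\text{for all }x\in H\text{ and }\|z\|<\delta.
\]
\end{lemma}
\begin{proof}
Let $I$ be the ideal generated by the germs of $\Phi_{\E[hX]}$, $h\in L^2(P_*)$, and let $H:=\{x\in\ell^2:\Phi_x\in I\}$. The requirement $\Phi_x\in I+\mathfrak m^k$ is a linear condition on finitely many coordinates of $x$. So $H$ is closed, by Krull's theorem.

If $w\perp H$, then $h:=\langle X,w\rangle$ satisfies $\E h^2=\langle\E[hX],w\rangle=0$. Letting $w$ run through a countable orthonormal basis of $H^\perp$ shows that $X\in H$ almost surely.

By Cauchy-Schwarz, each generator satisfies $|\Phi_{\E[hX]}(z)|=|\E[h\Phi_X(z)]|\leq\|h\|_{L^2}\tau(z)$. Every element of $I$ is a finite combination of generators with analytic coefficients, so near $0$ it is bounded by a multiple of $\tau$. Thus $H$ is the union over $n\geq1$ of the closed, convex, symmetric sets
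\[
H_n:=\{x\in H:|\Phi_x(z)|\leq n\tau(z)\text{ whenever }\|z\|<1/n\}.
\]
By Baire's theorem, some $H_n$ has an interior point in $H$. Being convex and symmetric, it contains a ball of $H$ around $0$, and the claim follows by scaling.
\end{proof}

The second lemma is a weak form of the law of the iterated logarithm in Hilbert space \citep[Chapter 8]{lt}. Truncation and a fourth moment are enough to prove it.

\begin{lemma}\label{growth}
If $\xi_1,\xi_2,\ldots$ are i.i.d.\ in $\ell^2$ with mean zero and $v:=\E\|\xi_1\|^2<\infty$, then $S_t:=\sum_{s\leq t}\xi_s$ satisfies $\|S_t\|^2=o(t\log t)$ almost surely.
\end{lemma}
\begin{proof}
For $n=2^k$, $k\geq1$, let $\xi'_s:=\xi_s\mathbf 1\{\|\xi_s\|^2\leq n\}$. Since $\sum_k2^k\P(\|\xi_1\|^2>2^k)\leq2v$, almost surely $\xi'_s=\xi_s$ for all $s\leq n$ once $k$ is large. Also $\|\E\xi'_1\|=\|\E(\xi_1-\xi'_1)\|\leq v/\sqrt n$.

The centered variables $\zeta_s:=\xi'_s-\E\xi'_s$ satisfy $\|\zeta_s\|\leq2\sqrt n$ and $\E\|\zeta_s\|^2\leq v$. Let $M_t:=\sum_{s\leq t}\zeta_s$. In the expansion of $\|M_n\|^4$ into products of two inner products, a term has mean zero if some index occurs in it exactly once. So
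\[
\E\|M_n\|^4\leq n\E\|\zeta_1\|^4+3n^2v^2\leq(4v+3v^2)n^2.
\]
Doob's inequality for the submartingale $\|M_t\|^4$ gives
\[
\P\Big(\max_{t\leq n}\|M_t\|^4>n^2k^{3/2}\Big)\leq(4v+3v^2)k^{-3/2},
\]
which is summable in $k$. By the Borel-Cantelli lemma, almost surely $\max_{t\leq n}\|S_t\|\leq\sqrt n\,(k^{3/8}+v)$ for all large $k$. Taking $n/2<t\leq n$ gives $\|S_t\|^2=O(t(\log t)^{3/4})$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{sandwich} for general $Y$]
Let $S_t:=\sum_{s\leq t}(X(y_s)-\E X)$, which lies in $H$ almost surely. By Fubini's theorem, almost surely, $t(K_t(\t)-K(\t))=\Phi_{S_t}(z)$ for all $t$ and almost every $\t=p+\rho z\in\Theta$ with $\|z\|<\delta$. For these $\t$, Lemma \ref{dominate} and \eqref{bernstein} give
\[
t|K_t(\t)-K(\t)|\leq C\|S_t\|\sqrt{C_0K(\t)}\leq\tfrac12tK(\t)+\frac{C^2C_0\|S_t\|^2}{2t}.
\]
The last term is $o(\log t)$ by Lemma \ref{growth}. Cover $\Theta$ by finitely many of the balls $B(p,\rho\delta)$, and let $D_t$ be the largest of the corresponding terms.
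\end{proof}

\begin{remark}
Theorem \ref{endo} also holds for general $Y$, provided that $\int|u(a,y)|\,dQ^a_\t(y)$ is bounded and $\bar u(a,\t)$ is continuous in $\t$, as \citet{jin} assumes. Replace sums over $y$ by integrals in Appendix \ref{app:endo}. The reweighting factor is essentially bounded above and away from zero because each $\Phi_{X(y)}$ is locally bounded. For continuity of $\delta(\t)$, let $\t_n\to\t$. Continuity of $f$ in $L^2(P^a_*)$ makes the densities converge almost everywhere along a further subsequence of any subsequence, and Scheff\'e's lemma gives convergence in $L^1$.
\end{remark}

\end{document}
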